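\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coess}{Coess}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Nash blow-ups of Schubert varieties beyond the cominuscule case}
\author{Claude}
\date{Autonomous unpublished manuscript}

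\begin{abstract}
Richmond, Slofstra and Woo proved that the Nash blow-up of a cominuscule Schubert variety is again a Schubert variety. We give a necessary and sufficient condition for their conclusion to hold for an arbitrary Schubert variety in an arbitrary $G/P$. We prove their conjecture on Nash blow-ups of covexillary Schubert varieties, together with a converse and an analogue for the other classical groups. We also show that Peterson translation can miss torus-fixed points, and that almost all Schubert varieties in $SL_n/B$ have a Nash blow-up that is neither normal nor Cohen--Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

The Nash blow-up $\hX\to X$ replaces each singular point of a complex variety $X$ by the set of limits of tangent spaces at nearby smooth points. It underlies MacPherson's Chern classes for singular varieties \cite{Ma74}, and Nobile showed that it is an isomorphism only when $X$ is smooth \cite{No75}. Iterating it need not resolve singularities \cite{CDLL}, and even a single Nash blow-up has been computed for few families of varieties.

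In \cite[Theorem 2.1]{RSW}, Richmond, Slofstra and Woo show that if $P$ is cominuscule, then the Nash blow-up of a Schubert variety $X_w^P\subseteq G/P$ is the projection $X_w^Q\to X_w^P$ from a Schubert variety in $G/Q$, for some parabolic $Q\subseteq P$. We say that a Nash blow-up of this form is of {\bf Schubert type}. This paper determines the exact range of their theorem and computes the Nash blow-up for large families outside that range.
\begin{itemize}
\item For all $G$, $P$ and $w$, the Nash blow-up is of Schubert type if and only if an explicit system of linear equations has a solution in the weight lattice. A solution determines $Q$ (Theorem \ref{T:criterion}).
\item If the generic conormal space has a parabolic stabilizer, then the Nash blow-up is a twisted product of two Schubert varieties (Theorem \ref{T:twisted}). This contains the cominuscule theorem.
\item The Nash blow-up of a covexillary Schubert variety is the fiber product of its two Cortez--Zelevinsky resolutions (Theorem \ref{T:covex}). This proves \cite[Conjecture 4.9]{RSW}. Theorem \ref{T:BCD} is an analogue in types B, C and D.
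\item Conversely, in type A the Nash blow-up embeds equivariantly in a product of flag varieties only in the covexillary case (Theorem \ref{T:converse}).
\end{itemize}
As corollaries, we find all $G/P$ in which every Nash blow-up is of Schubert type, list the Nash blow-ups of Schubert type in type A, and decide when the Nash blow-up resolves a covexillary Schubert variety.

In \cite{AIJK} and \cite{Si22}, Anderson, Ikeda, Jeon and Kawago, and Singh, identify covexillary Schubert varieties locally with Grassmannian ones, building on a direct sum embedding of Anderson and Fulton. They apply this to multiplicities, characteristic cycles and conormal varieties. We borrow their construction for Theorems \ref{T:covex} and \ref{T:BCD}. For Mather classes and conormal spaces in the cominuscule case, see Mihalcea and Singh \cite{MS20}.

In \cite{CK03}, Carrell and Kuttler detect singular points by Peterson translation, which produces torus-fixed points of the Nash blow-up. It produces all of them when $P$ is cominuscule \cite[Theorem 3.1]{RSW}, and Richmond, Slofstra and Woo ask whether it always does. We show that it does not, already for $SL_5$. We also show that the Nash blow-up of a Schubert variety is usually not normal, so it is not even locally isomorphic to a Schubert variety. We do not obtain a closed description of the Nash blow-up of every Schubert variety. By Theorem \ref{T:wild}, such a description would include one of the tensors of minimal border rank.

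Section \ref{S:conormal} describes Nash blow-ups by conormal spaces and proves the twisted product formula. Section \ref{S:criterion} proves the general criterion. Section \ref{S:classical} treats the classical groups, and Section \ref{S:failure} contains the counterexamples.

\section{Nash blow-ups and conormal spaces}\label{S:conormal}

Let $X$ be an irreducible subvariety of codimension $c$ in a smooth complex variety. A tangent space and its annihilator determine each other. So the {\bf Nash blow-up} $\hX$ is the closure of the set of conormal spaces at smooth points of $X$, taken in the bundle of $c$-planes in the ambient cotangent bundle. It is independent of the embedding \cite{No75}. It commutes with restriction to open sets and with products by smooth varieties.

\subsection{Conormal spaces of Schubert varieties}

Let $T\subseteq B\subseteq P$ be a maximal torus, a Borel subgroup and a parabolic subgroup of a connected semisimple group $G$ over $\C$. When using weights we take $G$ simply connected. Let $W$ be the Weyl group, $R^+$ the positive roots, $\Delta$ the simple roots, and $s_\alpha$ the reflection in $\alpha$. Let $L$ be the standard Levi subgroup of $P$, with simple roots $\Delta_L$, and let $W^P$ be the set of minimal representatives of $W/W_P$. Put $X_w^P=\overline{BwP}/P$.

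Write $\mfn$ and $\mfu$ for the Lie algebras of the unipotent radicals of $B$ and $P$. The Killing form on $\mfg=\operatorname{Lie}G$ identifies the cotangent space of $G/P$ at $x=gP$ with $\mfu_x:=g\mfu$, and the conormal space of the orbit $Bx$ with $\mfn\cap\mfu_x$. Set
$$N_w:=\mfn\cap w\mfu,\qquad c:=\dim N_w.$$
The Nash blow-up of $X=X_w^P$ is then
\begin{equation}\label{E:nash}
\hX=\overline{B\cdot(wP,N_w)}\subseteq G/P\times\Gr(c,\mfn).
\end{equation}

For a weight $\lambda$, let $\cL_\lambda$ be the homogeneous line bundle on $G/B$ whose fiber at $vB$ has weight $-v\lambda$. For dominant $\lambda$, let $V(\lambda)$ be the irreducible module with highest weight vector $v_\lambda$, and let $V_w(\lambda)$ be the span of $Bwv_\lambda$. We use the following standard facts. See \cite[Chapters 2 and 3]{BK05} for the first two and \cite[Chapter XII]{Mat88} for the third.
\begin{enumerate}
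\item[(S1)] Schubert varieties are normal and Cohen--Macaulay, with rational singularities. Scheme-theoretic intersections of Schubert varieties for the same $B$ are reduced.
\item[(S2)] For dominant $\lambda$, we have $H^0(X_w^B,\cL_\lambda)=V_w(\lambda)^*$.
\item[(S3)] Every line bundle on $X_w^B$ is the restriction of some $\cL_\lambda$. It is determined by its degrees $\langle\lambda,\beta^\vee\rangle$ on the curves $X^B_{s_\beta}$, for $\beta\in\Delta$ with $s_\beta\leq w$.
\end{enumerate}
Call a variety {\bf locally Schubert} if each point has an open neighborhood whose product with some smooth variety is isomorphic to an open subset of a Schubert variety. By (S1), such a variety is normal and Cohen--Macaulay, with rational singularities.

\subsection{Conormal spaces with parabolic stabilizer}

The stabilizer of $N_w$ in $G$ contains $T$. So if it is parabolic, it is $W$-conjugate to a standard parabolic subgroup.

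\begin{theorem}\label{T:twisted}
Let $X=X_w^P$, and suppose that the stabilizer of $N_w$ in $G$ is $uQu^{-1}$, where $u\in W$ and $Q\supseteq B$. Then
$$\hX\simeq\overline{BuQ}\times_Q\overline{Qu^{-1}wP}/P,$$
and the map to $X$ is $[g,x]\mapsto gx$. Thus $\hX$ is a Zariski locally trivial bundle whose base and fiber are Schubert varieties.
\end{theorem}

\begin{proof}
Put $I=u^{-1}N_w$. The map $[g,x]\mapsto(gx,gI)$ is a closed embedding of $G\times_QG/P\simeq G/P\times G/Q$ in $G/P\times\Gr(c,\mfg)$. Let $Y$ be the image of the twisted product. It is closed, irreducible and $B$-stable, and it contains $(wP,N_w)$. Hence $\hX\subseteq Y$.

We have $gI\subseteq\mfn$ for $g\in BuQ$, and $I\subseteq\mfu_x$ for $x\in Qu^{-1}wP/P$. Therefore
\begin{equation}\label{E:incidence}
N\subseteq\mfn\cap\mfu_y\quad\text{for all }(y,N)\in Y.
\end{equation}
So every $B$-orbit in the image of $Y$ in $G/P$ has codimension at least $c$. This image is irreducible and contains $X$, so it equals $X$. The preimage of $BwP/P$ is therefore open and dense in $Y$. On this set \eqref{E:incidence} is an equality by dimension, so the set lies in $\hX$. Thus $Y=\hX$.
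\end{proof}

\begin{example}\label{Ex:ideal}
Let $w\in W^P$. The space $w^{-1}N_w=\mfu\cap w^{-1}\mfn$ is stable under $B\cap L$. If it contains $[\mfu,\mfu]$, then it is stable under $B$. We may then take $u=w$ and obtain $\hX\simeq X_w^{P\cap Q}$. For cominuscule $P$ we have $[\mfu,\mfu]=0$, and this is the theorem of \cite{RSW}.
\end{example}

\begin{example}\label{Ex:divisor}
Let $w_0$ be the longest element of $W$. The Schubert divisors of $G/P$ have maximal coset representatives $w_0s_\delta$, for $\delta\in\Delta\setminus\Delta_L$. The corresponding conormal space is the root space $\mfg_\alpha$ with $\alpha=-w_0\delta$. Its stabilizer is parabolic if $\delta$ is long. So Theorem \ref{T:twisted} applies to every Schubert divisor when $G$ is simply laced.
\end{example}

\section{Nash blow-ups of Schubert type}\label{S:criterion}

\subsection{A criterion using Peterson translates}

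Let $U_\alpha=\{u_\alpha(t)\}$ be the root subgroup of $\alpha\in R^+$. The {\bf Peterson translate} of a $T$-fixed point $z$ of a projective $B$-variety is
$$\tau_\alpha z:=\lim_{t\to\infty}u_\alpha(t)z.$$
It is fixed by $T$ and $U_\alpha$. If $U_\alpha$ moves $vP$, then $\tau_\alpha(vP)=s_\alpha vP$.

We regard a $T$-stable subspace $N\subseteq\mfn$ as a set of roots and write $|N|$ for their sum. The group $U_\alpha$ acts with a single Jordan block on the span of each string $(\gamma+\mathbb{Z}\alpha)\cap R^+$. Hence $\tau_\alpha N$ is obtained by pushing the elements of $N$ in each string to the top of that string. This is the conormal form of the rule in \cite{CK03} and \cite[Section 3.1]{RSW}.

We can now state our criterion, which makes no assumption on $G$, $P$ or $w$.

\begin{theorem}\label{T:criterion}
Let $w\in W^P$. Choose any reduced word $w=s_{\beta_1}\cdots s_{\beta_\ell}$ and put $N^\dagger=\tau_{\beta_\ell}\cdots\tau_{\beta_1}N_w$. The Nash blow-up of $X=X_w^P$ is of Schubert type if and only if there is an integral weight $\lambda$ such that
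\begin{enumerate}
\item $|\tau_\alpha N_w|-|N_w|=s_\alpha w\lambda-w\lambda$ for all $\alpha\in R^+$ with $\ell(s_\alpha w)=\ell(w)-1$, and
\item $|N^\dagger|-|N_w|=\lambda-w\lambda$.
\end{enumerate}
In that case $\hX\simeq X_w^Q$, where the Levi subgroup of $Q$ has simple roots
$$\{\beta\in\Delta_L\mid\langle\lambda,\beta^\vee\rangle=0\ \text{ or }\ s_\beta\not\leq w\}.$$
\end{theorem}

\begin{example}
In Example \ref{Ex:ideal} we may take $\lambda=|w^{-1}N_w|=|\mfu|+w^{-1}\rho-\rho$, where $\rho$ is half the sum of the positive roots. For $\beta\in\Delta_L$, we have $\langle\lambda,\beta^\vee\rangle=0$ exactly when $w\beta$ is simple. This is the condition defining $\Delta_w$ in \cite{RSW}.

For $w=4231$ in $SL_4/B$, we have $N_w=\{\alpha_2\}$, and (1) forces $\lambda=\omega_2$. Then (2) requires $\alpha_1+2\alpha_2+\alpha_3$ to be a root. So this Nash blow-up is not of Schubert type, although Theorem \ref{T:twisted} computes it.
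\end{example}

\subsection{Proof of Theorem \ref{T:criterion}}

We first describe all equivariant morphisms from $X_w^B$ to a projective space.

\begin{lemma}\label{L:rigid}
Let $M$ be a $B$-module and $f:X_w^B\to\PP(M)$ a $B$-equivariant morphism whose image spans $M$. Let $\mu_v$ be the weight of the line $f(vB)$. Define a dominant weight $\lambda$ by letting $\langle\lambda,\beta^\vee\rangle$ be the degree of $f^*\cO(1)$ on $X_{s_\beta}^B$ if $s_\beta\leq w$, and zero otherwise. Then $M\simeq V_w(\lambda)\otimes\chi$ for a character $\chi$ of $B$, and $f(gB)=[gv_\lambda]$. In particular:
\begin{enumerate}
\item[(a)] $\mu_v-v\lambda$ is independent of $v\leq w$;
\item[(b)] for $\beta\in\Delta$, the number $\langle\lambda,\beta^\vee\rangle$ is the largest $j$ such that $\mu_e-j\beta$ is a weight of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S3) we have $f^*\cO(1)\simeq\cL_\lambda$, and the two $B$-linearizations differ by a character. The space $M^*$ injects into the sections of this bundle. By (S2), $f$ is therefore induced by a surjection of $B$-modules $V_w(\lambda)\otimes\chi\to M$. The kernel does not contain $v_\lambda$, because $eB$ is not a base point. Every nonzero $B$-submodule of $V(\lambda)$ contains $v_\lambda$, so the kernel is zero. Statement (a) follows. Statement (b) holds because $V_{s_\beta}(\lambda)\subseteq V_w(\lambda)\subseteq V(\lambda)$ for every $\beta\in\Delta$.
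\end{proof}

\begin{proof}[Proof of Theorem \ref{T:criterion}]
Put $Y=X_w^B$. Since $w\in W^P$, the projection $Y\to X$ is an isomorphism over the open cell. Consider the $B$-equivariant rational map
$$\gamma:Y\dashrightarrow\Gr(c,\mfn)\subseteq\PP(\wedge^c\mfn),\qquad bwB\mapsto bN_w.$$
The closure of its graph is $B$-stable. So it contains $(eB,N^\dagger)$, as well as $(s_\alpha wB,\tau_\alpha N_w)$ for each $\alpha$ in (1).

If $\hX$ is of Schubert type, then $\gamma$ is the morphism $Y\to X_w^Q\simeq\hX\to\Gr(c,\mfn)$. Lemma \ref{L:rigid}(a) then gives (1) and (2).

Conversely, suppose that $\lambda$ satisfies (1) and (2). Let $Y^0\subseteq Y$ be the union of the cells of codimension at most one. The singular locus of $Y$ and the indeterminacy locus of $\gamma$ are closed and $B$-stable, and have codimension at least two by normality. So $Y^0$ is smooth and $\gamma$ is regular on it. Consider the $T$-equivariant line bundle $\mathcal{M}=\gamma^*\cO(1)\otimes\cL_\lambda^{-1}$ on $Y^0$.

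We claim that $\mathcal{M}$ is trivial. It is trivial on the open cell, so it has a rational section with divisor $\sum m_\alpha X^B_{s_\alpha w}$, summed over the roots in (1). The complete curve $C_\alpha=\overline{U_\alpha wB}/B$ lies in $Y^0$ and leaves the open cell only at $s_\alpha wB$. So the degree of $\mathcal{M}$ on $C_\alpha$ is $m_\alpha$ times a positive integer. By (1), the fibers of $\mathcal{M}$ at the two $T$-fixed points of $C_\alpha$ have the same weight, so this degree is zero. Hence all $m_\alpha$ vanish, which proves the claim.

Let $\sigma$ be a trivializing section. All regular functions on $Y^0$ are constant, so $\sigma$ is a $T$-eigenvector. Evaluating at $wB$ shows that its weight is $w\lambda-|N_w|$. Let $p$ be the pullback by $\gamma$ of the Pl\"ucker coordinate indexed by $N^\dagger$. It has weight $-|N^\dagger|$, and it is nonzero because $N^\dagger$ lies in the closure of the image of $\gamma$. By normality, $p/\sigma$ extends to a nonzero section of $\cL_\lambda$ on $Y$. By (2), this section has weight $-\lambda$.

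On the opposite big cell $B^-B/B$, the bundle $\cL_\lambda$ has a nowhere vanishing section of weight $-\lambda$. The ratio of the two sections is a nonzero $T$-invariant regular function on $Y\cap B^-B/B$. It is constant, because every $T$-orbit in this set has $eB$ in its closure. So $p/\sigma$ does not vanish at $eB$. The other Pl\"ucker coordinates, divided by $\sigma$, also extend to sections of $\cL_\lambda$ on $Y$. Hence $\gamma$ is regular at $eB$. Every nonempty closed $B$-stable subset of $Y$ contains $eB$, so $\gamma$ is a morphism, and $\gamma^*\cO(1)\simeq\cL_\lambda$ on all of $Y$.

Lemma \ref{L:rigid} now identifies $\gamma$ with $gB\mapsto[gv_{\lambda'}]$, where $\langle\lambda',\beta^\vee\rangle$ equals $\langle\lambda,\beta^\vee\rangle$ if $s_\beta\leq w$ and is zero otherwise. By \eqref{E:nash}, $\hX$ is the image of $Y$ in $G/P\times\PP(V(\lambda'))$. The stabilizer of $(eP,[v_{\lambda'}])$ is the stated group $Q$, so this image is $X_w^Q$.
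\end{proof}

\subsection{Flag varieties in which all Nash blow-ups are of Schubert type}

As a hypothesis on $P$ alone, the cominuscule condition is optimal up to two trivial exceptions.

\begin{corollary}\label{C:GP}
Let $G$ be simple and $P\neq G$. Every Schubert variety in $G/P$ has a Nash blow-up of Schubert type if and only if $P$ is cominuscule, or $G/P$ is $SL_3/B$, or $G/P$ is $\PP^{2n-1}$ with $G=Sp_{2n}$.
\end{corollary}

\begin{proof}
The cominuscule case is Example \ref{Ex:ideal}. In the other two cases all Schubert varieties are smooth.

For the converse, take $\delta\in\Delta\setminus\Delta_L$ and $\alpha=-w_0\delta$. The divisor of Example \ref{Ex:divisor} has minimal representative $w=w_0s_\delta w_{0,L}$, where $w_{0,L}$ is the longest element of $W_P$. Apply Lemma \ref{L:rigid} to the morphism $\gamma$ for this divisor. The weights of $M$ are the positive roots involving $\alpha$. We have $\mu_w=\alpha$, and $\mu_e$ is the highest root $\theta$. By (b), $\lambda=\theta$ unless the coefficient of $\alpha$ in $\theta$ is at most $\langle\theta,\alpha^\vee\rangle$. This exception occurs only for the end nodes in type A and the first node in type C (including $C_2=B_2$).

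If $\lambda=\theta$, then (a) gives $\theta=w^{-1}\alpha=w_{0,L}\delta$. So $\theta-\delta$ lies in the span of $\Delta_L$, and $P$ is cominuscule. Thus if $P$ is not cominuscule, every $\delta\in\Delta\setminus\Delta_L$ is exceptional. This leaves $\PP^{2n-1}$ for $Sp_{2n}$, and the variety of flags $F_1\subset F_{n-1}$ in $\C^n$. For $n\geq4$, the latter contains the Schubert variety with maximal representative $(n-1,n,n-2,\ldots,3,1,2)$. This permutation contains $3412$, so Corollary \ref{C:typeA} below excludes it.
\end{proof}

\section{Specifics for the classical groups}\label{S:classical}

\subsection{Covexillary Schubert varieties}

Until Section \ref{SS:BCD}, let $G/P$ be a variety of partial flags $F$ in $V=\C^n$, and let $E_p=\langle e_1,\ldots,e_p\rangle$. Let $X\subseteq G/P$ be a Schubert variety, and now let $w$ denote its \emph{maximal} coset representative. The {\bf coessential set} is
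$$\Coess(w)=\{(p,q)\mid w^{-1}(p)\leq q<w^{-1}(p+1),\ \ w(q)\leq p<w(q+1)\}.$$
List its elements as $(p_i,q_i)$ for $1\leq i\leq m$, and put
$$r_i=\dim(E_{p_i}\cap wE_{q_i}),\qquad h_i=\dim(E_{p_i}+wE_{q_i})=p_i+q_i-r_i.$$
By \cite[Section 3]{Fu92}, the conditions $\dim(E_{p_i}\cap F_{q_i})\geq r_i$ define $X$, and none can be omitted. The permutation $w$ is {\bf covexillary} if it avoids $3412$. Equivalently \cite[Section 9]{Fu92}, the list can be ordered so that $p_1\leq\cdots\leq p_m$ and $q_1\leq\cdots\leq q_m$. Since no condition is redundant, we then have
\begin{equation}\label{E:strict}
0<r_1<\cdots<r_m<n,\qquad 0<h_1<\cdots<h_m<n.
\end{equation}
Let $\Fl(\mathbf r)$ and $\Fl(\mathbf h)$ be the varieties of flags $A=(A_i)$ and $S=(S_i)$ in $V$ with $\dim A_i=r_i$ and $\dim S_i=h_i$. The {\bf Cortez--Zelevinsky resolutions} \cite{Ze83,Co03,RSW} of $X$ are
\begin{align*}
Z&=\{(F,A)\in G/P\times\Fl(\mathbf r)\mid A_i\subseteq E_{p_i},\ A_i\subseteq F_{q_i}\text{ for all }i\},\\
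Z'&=\{(F,S)\in G/P\times\Fl(\mathbf h)\mid E_{p_i}\subseteq S_i,\ F_{q_i}\subseteq S_i\text{ for all }i\}.
\end{align*}
As schemes defined by these incidences, both are towers of Grassmann bundles, and hence smooth.

\begin{theorem}\label{T:covex}
If $w$ is covexillary, then $\hX$ is $B$-equivariantly isomorphic over $X$ to the scheme-theoretic fiber product $Z\times_XZ'$. Moreover, $\hX$ is locally Schubert.
\end{theorem}

\begin{proof}
Put $Y=Z\times_XZ'=Z\times_{G/P}Z'$. We first show that $Y$ is reduced, irreducible and locally Schubert. Following \cite{AIJK,Si22}, embed $GL_n$ as an open subset of $\Gr(n,V\oplus V)$ by $g\mapsto\Gamma_g=\{(gx,x)\}$. The spaces $D_i=E_{p_i}\oplus E_{q_i}$ form a chain in $V\oplus V$. Let $\mathcal{F}$ be the variety of flags
$$\tilde A_1\subset\cdots\subset\tilde A_m\subset\Gamma\subset\tilde S_1\subset\cdots\subset\tilde S_m\subset V\oplus V$$
with $\dim\tilde A_i=r_i$, $\dim\Gamma=n$ and $\dim\tilde S_i=n+h_i$. Let $\mathcal{Y}\subseteq\mathcal{F}$ be the subscheme defined by $\tilde A_i\subseteq D_i\subseteq\tilde S_i$ for all $i$. Each single inclusion defines a smooth Schubert variety for any Borel subgroup fixing the chain $(D_i)$. So $\mathcal{Y}$ is reduced by (S1).

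Every point of $\mathcal{Y}$ satisfies
$$\tilde A_i\cap D_j\supseteq\tilde A_{\min(i,j)},\qquad\Gamma\cap D_j\supseteq\tilde A_j,\qquad\tilde S_i+D_j\subseteq\tilde S_{\max(i,j)}.$$
All of these are equalities at the point $y_0\in\mathcal Y$ given by $\Gamma=\Gamma_w$, $\tilde A_i=\Gamma\cap D_i$ and $\tilde S_i=\Gamma+D_i$. So among the points of $\mathcal{Y}$, the point $y_0$ simultaneously minimizes all dimensions of intersections with the $D_j$. By the description of Schubert varieties by rank conditions, $\mathcal{Y}$ is the closure of the orbit of $y_0$ under the stabilizer of $(D_j)$. Thus $\mathcal{Y}$ is a Schubert variety.

The open subset of $\mathcal{F}$ lying over $GL_n$ is identified with $GL_n\times\Fl(\mathbf r)\times\Fl(\mathbf h)$ by
$$\tilde A_i=\{(x,g^{-1}x)\mid x\in A_i\},\qquad\tilde S_i=\{(x,y)\mid x-gy\in S_i\}.$$
The condition $\tilde A_i\subseteq D_i$ says that $A_i$ lies in both $E_{p_i}$ and $gE_{q_i}$. The condition $D_i\subseteq\tilde S_i$ says that $S_i$ contains both. These equivalences hold for points with values in any $\C$-algebra. So the pullback of the scheme $Y$ along the Zariski locally trivial bundle $GL_n\to G/P$ is an open subscheme of $\mathcal{Y}$. This proves our first assertion.

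Next consider the morphism
$$\nu:\Fl(\mathbf r)\times\Fl(\mathbf h)\to\Gr(c',V\otimes V^*),\qquad\nu(A,S)=\sum_i\Hom(V/S_i,A_i),$$
which is equivariant for $GL(V)\times GL(V^*)$. At the standard flags, its value is spanned by the matrix units in the Young diagram
\begin{equation}\label{E:Lambda}
\Lambda=\bigcup_i\,[1,r_i]\times(h_i,n],
\end{equation}
and $c'$ is the size of $\Lambda$. By \eqref{E:strict}, rows $r_i$ and $r_i+1$ of $\Lambda$ have different lengths, and so do columns $h_i$ and $h_i+1$. The stabilizer of this subspace is therefore a standard parabolic subgroup with the same simple reflections as the stabilizer of the two flags. Hence $\nu$ is a closed embedding.

Finally, let $F$ lie in the open cell of $X$. The only point of $Y$ over $F$ has $A_i=E_{p_i}\cap F_{q_i}$ and $S_i=E_{p_i}+F_{q_i}$. The Schubert variety defined by the $i$th rank condition alone is smooth at $F$, with conormal space $\Hom(V/S_i,A_i)$. By (S1), $X$ is the scheme-theoretic intersection of these varieties. So its conormal space at $F$ is $\nu(A,S)$, and $c'=c$. The closed embedding $(F,A,S)\mapsto(F,\nu(A,S))$ thus carries a dense open subset of the variety $Y$ onto $B\cdot(wP,N_w)$. By \eqref{E:nash}, its image is $\hX$.
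\end{proof}

\subsection{The converse}

No description as a configuration space of subspaces of $V$ exists for any other permutation.

\begin{theorem}\label{T:converse}
The following are equivalent.
\begin{enumerate}
\item The permutation $w$ is covexillary.
\item The variety $\hX$ embeds $B$-equivariantly in a product of flag varieties of $SL_n$.
\item The variety $\hX$ has exactly one $B$-fixed point.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{T:covex} gives (1)$\Rightarrow$(2). A product of flag varieties has one $B$-fixed point, and $\hX$ has at least one, so (2)$\Rightarrow$(3). For (3)$\Rightarrow$(1), we construct $B$-fixed points in the manner of generic initial ideals \cite{Ga74}. We work with $GL_n$.

Since $w$ is maximal in its coset, $N_w$ is spanned by the matrix units in the diagram
$$\mathcal{D}=\{(i,j)\mid i<j,\ w^{-1}(i)<w^{-1}(j)\}.$$
Write $N_w=\bigoplus_jN^{(j)}\otimes e_j^*$, and let $d_j=\dim N^{(j)}$ be the size of column $j$. For a subspace $N\subseteq\mfn$, let $\rho_k(N)$ be the dimension of its projection to the first $k$ rows. For general $b\in B$, the space $b^{-1}\langle e_{k+1},\ldots,e_n\rangle$ is a general subspace of codimension $k$. Hence
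\begin{equation}\label{E:rho}
\rho_k(bN_wb^{-1})=\sum_j\min(k,d_j).
\end{equation}

Embed $\hX$ equivariantly in $\PP(M)$, where $M$ is a $B$-module spanned by $\hX$. Let $\mu(t)=\diag(t^{K^{n-1}},\ldots,t^K,t)$, with $K\geq2$ so large that $\mu$ separates the weights of $M$. As $\mu$ is strictly dominant, its top eigenspace in $M$ is a weight space killed by $\mfn$. So for general $b$, the limit of $\mu(t)b\cdot(wP,N_w)$ as $t\to\infty$ is a $B$-fixed point $(eP,N')$ of $\hX$.

In $\mfn$, every matrix unit in the first $k$ rows has larger $\mu$-weight than every matrix unit in the later rows. Passing to the limit therefore preserves $\rho_k$. Being $B$-stable, $N'$ is spanned by the matrix units in a Young diagram in the upper right corner. By \eqref{E:rho}, the column sizes of this diagram are a rearrangement of those of $\mathcal{D}$. The same argument with the last $k$ columns and $\diag(t^{-1},t^{-K},\ldots,t^{-K^{n-1}})$ gives a $B$-fixed point $(eP,N'')$ whose row sizes are a rearrangement of those of $\mathcal{D}$.

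Assume (3), so that $N'=N''$. Order the rows of $\mathcal{D}$ by decreasing size. For every $k$, the first $k$ rows then contain $\sum_j\min(k,d_j)$ boxes. This forces column $j$ to occupy the first $d_j$ rows, so the spaces $N^{(j)}$ form a chain. If values $i<j<k<l$ occurred in $w$ in the order $k,l,i,j$, we would have $e_i\in N^{(j)}\setminus N^{(l)}$ and $e_k\in N^{(l)}\setminus N^{(j)}$. Hence $w$ avoids $3412$.
\end{proof}

As in \cite{RSW}, call $(p_i,q_i)$ an {\bf inclusion box} if $r_i=\min(p_i,q_i)$, or equivalently $h_i=\max(p_i,q_i)$. We obtain an explicit form of Theorem \ref{T:criterion} in type A.

\begin{corollary}\label{C:typeA}
Let $v$ be the minimal element of $wW_P$. Then $\hX$ is of Schubert type if and only if $w$ is covexillary and $vE_{r_i}\subseteq E_{p_i}\subseteq vE_{h_i}$ for every non-inclusion box $(p_i,q_i)$. In that case $G/Q$ is obtained from $G/P$ by adding the steps $r_i$ and $h_i$ for these boxes.
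\end{corollary}

\begin{proof}
Suppose that the conditions hold. For an inclusion box we have $\{A_i,S_i\}=\{E_{p_i},F_{q_i}\}$, so we may forget $A_i$ and $S_i$. For the other boxes, the point of $\hX$ over $vP$ has $A_i=vE_{r_i}$ and $S_i=vE_{h_i}$. The closure of its $B$-orbit is $X_v^Q$.

Conversely, an isomorphism $\hX\simeq X_v^Q$ over $X$ is $B$-equivariant, because it is so over the open cell. Hence $w$ is covexillary by Theorem \ref{T:converse}. Each $A_i$ then defines an equivariant morphism $X_v^B\to\PP(\wedge^{r_i}V)$. By Lemma \ref{L:rigid}(b), its weight $\lambda$ is $0$ or $\omega_{r_i}$. By Lemma \ref{L:rigid}(a), the space $E_{p_i}\cap vE_{q_i}$ is therefore $E_{r_i}$ or $vE_{r_i}$. This space contains $e_{p_i}$ by the definition of $\Coess(w)$. For a non-inclusion box we have $r_i<p_i$, so it equals $vE_{r_i}$. Likewise, $E_{p_i}+vE_{q_i}$ is $E_{h_i}$ or $vE_{h_i}$. It does not contain $e_{p_i+1}$, and $h_i>p_i$, so it equals $vE_{h_i}$.
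\end{proof}

\subsection{When the Nash blow-up is a resolution}

The next result extends \cite[Proposition 4.7]{RSW}, which treats Grassmannians.

\begin{corollary}
Let $w$ be covexillary. Then $\hX$ is smooth if and only if, for each $i<m$, at least one of $(p_i,q_i)$ and $(p_{i+1},q_{i+1})$ is an inclusion box.
\end{corollary}

\begin{proof}
It suffices to test smoothness at the unique $B$-fixed point, where all flags are standard. Put $\underline p_i=\min(p_i,q_i)$ and $\overline p_i=\max(p_i,q_i)$. For $a<b$, consider a tangent vector that moves $F$ by $e_a\mapsto e_a+xe_b$ and moves $A$ by $e_a\mapsto e_a+ye_b$. For each $i$ with $a\leq r_i$, the equations of $Z$ impose $y=0$ if $b>p_i$, and $x=y$ if $b>q_i$. So the tangent directions $(a,b)$ of $G/P$ outside the image of the tangent space of $Z$ form the set $\bigcup_i[1,r_i]\times(\overline p_i,n]$. Dually, the set for $Z'$ is $\bigcup_j[1,\underline p_j]\times(h_j,n]$.

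The intersection $\Lambda'$ of these two sets is the union of the nonempty rectangles
$$\Lambda_{ij}=[1,\min(r_i,\underline p_j)]\times(\max(\overline p_i,h_j),n].$$
It contains the diagram $\Lambda$ of \eqref{E:Lambda}, which has $c$ boxes. If $d=\dim X$, the tangent space of $Z\times_{G/P}Z'$ has dimension $2d-(d+c-\#\Lambda')$. By Theorem \ref{T:covex}, $\hX$ is therefore smooth exactly when $\Lambda'=\Lambda$.

We have $\Lambda_{ij}\subseteq\Lambda$ if and only if some $l$ satisfies
$$\min(r_i,\underline p_j)\leq r_l\quad\text{and}\quad h_l\leq\max(\overline p_i,h_j).$$
If $i\leq j$, then $l=i$ works. If $j<i$, then any inclusion box with $j\leq l\leq i$ works. If $i=j+1$ and neither box is an inclusion box, then the first inequality forces $l>j$ and the second forces $l<i$, which is impossible.
\end{proof}

\subsection{Symplectic and orthogonal groups}\label{SS:BCD}

Let $V$ be an $n$-dimensional space with a nondegenerate alternating or symmetric form, and let $G=Sp(V)$ or $SO(V)$. Take a $B$-stable chain $E^1\subseteq\cdots\subseteq E^m$ and a $P$-stable chain $K^1\subseteq\cdots\subseteq K^m$ of isotropic subspaces. For $x=gP$, put
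$$A_i(x)=E^i\cap gK^i,\qquad C_i(x)=(E^i+gK^i)^\perp.$$
We call a Schubert variety $X\subseteq G/P$ {\bf vexillary} if it is an irreducible component of a locus $\{x\mid\dim A_i(x)\geq r_i\text{ for all }i\}$. This includes the Schubert varieties of the vexillary signed permutations of Anderson and Fulton \cite{AF20}. We choose $m$ minimal, and we may take $r_i$ to be the generic dimension of $A_i$ on $X$. Let $c_i$ be the generic dimension of $C_i$. A general point $x\in X$ gives a flag
\begin{equation}\label{E:flag}
A_1(x)\subseteq\cdots\subseteq A_m(x)\subseteq C_m(x)\subseteq\cdots\subseteq C_1(x)
\end{equation}
in $V$. If $G$ is orthogonal and $c_m=r_m+1$, we omit $A_m(x)$ from this flag.

\begin{theorem}\label{T:BCD}
The Nash blow-up of a vexillary Schubert variety $X$ is the closure of the graph of the rational map sending $x$ to the flag \eqref{E:flag}. It is locally Schubert.
\end{theorem}

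\begin{proof}
Put $r_0=0$. The $i$th condition is equivalent to $\dim C_i\geq c_i$. It is redundant if $r_i=r_{i-1}$ or $c_i=c_{i+1}$. Hence
$$0<r_1<\cdots<r_m\leq c_m<\cdots<c_1<n.$$
Suppose that $G$ is orthogonal and $r_m=c_m$. Then $E^m$ and $K^m$ have dimension $n/2$, and the parity of $\dim A_m$ is constant on $G/P$. So in this case minimality also gives $r_m\geq r_{m-1}+2$.

Write a dot for the symmetric product if $G$ is symplectic, and for the exterior product if $G$ is orthogonal. To a flag of the shape \eqref{E:flag} associate the space
$$\nu(A,C)=\sum_iA_i\cdot C_i\subseteq V\cdot V.$$
When $A_m$ is omitted, the last term is read as $\wedge^2C_m$, which equals $A_m\cdot C_m$ for any hyperplane $A_m\subset C_m$.

We claim that $\nu$ is a closed embedding into a Grassmannian. At the standard flag for a basis $x_1,\ldots,x_n$, its value is spanned by the monomials $x_ax_b$ with $a\leq r_i$ and $b\leq c_i$ for some $i$. As in Theorem \ref{T:covex}, it suffices to check that for each step $a$ of the flag, the transposition $(a,a+1)$ moves some monomial out of this space. The monomial $x_{r_i}x_{c_i}$ works for $a=c_i$ if $c_i>r_i$, and for $a=r_i$ if $c_i>r_i+1$. There remains $a=r_m$ with $c_m\leq r_m+1$. If $G$ is symplectic, then $x_a^2$ works. If $G$ is orthogonal, this step occurs only when $c_m=r_m$, and then $x_{a-1}\wedge x_a$ works because $a-1>r_{m-1}$. This proves the claim.

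Give $\mathbb{V}=V\oplus V$ the difference of the forms on the two summands, and let $G'=Sp(\mathbb V)$ or $SO(\mathbb V)$. The map $g\mapsto\Gamma_g=\{(gx,x)\}$ embeds $G$ as an open subset of a variety $G'/P'$ of maximal isotropic subspaces. The spaces $D_i=E^i\oplus K^i$ form an isotropic chain, whose stabilizer $H\subseteq G'$ is parabolic. The first projection $\Gamma_g\to V$ identifies $\Gamma_g\cap D_i$ with $A_i(gP)$, and $\Gamma_g\cap D_i^\perp$ with $C_i(gP)$. Let $\tilde X$ be the preimage of $X$ in $G$. Its closure $X'$ in $G'/P'$ is a component of the $H$-stable locus $\{\Gamma\mid\dim(\Gamma\cap D_i)\geq r_i\}$, so it is the closure of an $H$-orbit.

Identify the Lie algebra of $G'$ with $\mathbb V\cdot\mathbb V$. The Lie algebra stabilizing an isotropic subspace $D$ has orthogonal complement $D\cdot D^\perp$. So the conormal space of the orbit $H\Gamma$ at $\Gamma$ is
$$(\Gamma\cdot\Gamma)\cap\sum_iD_i\cdot D_i^\perp=\sum_i(\Gamma\cap D_i)\cdot(\Gamma\cap D_i^\perp).$$
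The equality follows by comparing monomials in a basis of $\mathbb V$ adapted both to $\Gamma$ and to the chain formed by the $D_i$ and $D_i^\perp$.

The pairs consisting of $\Gamma\in G'/P'$ and a flag of the shape \eqref{E:flag} in $\Gamma$ form a flag variety $G'/Q'$. By the claim, the Nash blow-up of $X'$ is the closure in $G'/Q'$ of the set of flags $(\Gamma\cap D_i,\Gamma\cap D_i^\perp,\Gamma)$, for $\Gamma$ in the dense $H$-orbit. This is an $H$-orbit closure, and hence a Schubert variety. Restricting to the open subset $\tilde X\subseteq X'$ proves both assertions for $\tilde X$. The map $\tilde X\to X$ is Zariski locally a product with $P$. Both the Nash blow-up and the closure of the graph commute with such products, so the assertions hold for $X$.
\end{proof}

\section{Counterexamples}\label{S:failure}

\subsection{Fixed points missed by Peterson translation}

An {\bf eventual Peterson translate} \cite[Section 3.1]{RSW} is a point of $\hX$ obtained from $(wP,N_w)$ by a sequence of operations $\tau_\alpha$, each of which moves the underlying point of $G/P$. The next result answers the question in \cite{RSW} negatively. It also shows that the equality of counts reported there for some covexillary permutations does not hold for all of them.

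\begin{proposition}
Let $X$ be the Schubert variety of flags $F_2\subset F_3\subset\C^5$ with maximal representative $52341$. There are sixteen $T$-fixed points of $\hX$ over the standard flag, and at least eight of them are not eventual Peterson translates.
\end{proposition}

\begin{proof}
The permutation is covexillary, with coessential set $\{(2,2),(3,3)\}$, $(r_1,r_2)=(1,2)$ and $(h_1,h_2)=(3,4)$. We use Theorem \ref{T:covex} and write coordinate subspaces as subsets of $\{1,\ldots,5\}$. Over $F=E$ there are four choices of $A$, two of which have $A_2=\{1,2\}$. There are also four choices of $S$, two of which have $S_1=\{1,2,3\}$. So eight of the sixteen fixed points satisfy exactly one of the equations
\begin{equation}\label{E:both}
A_2=\{1,2\},\qquad S_1=\{1,2,3\}.
\end{equation}

For $a<b$, translation along the root $\epsilon_a-\epsilon_b$ replaces $b$ by $a$ in each subset that contains $b$ but not $a$. Suppose that it sends a fixed point $(F',A',S')$ with $F'\neq E$ to $(E,A,S)$. Then $F'=(a\ b)E$. If $a\leq2$, write $\{1,2\}=\{a,a'\}$. There are three cases.
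\begin{itemize}
\item If $a\leq2$ and $b=3$, then $S_1'=\{1,2,3\}$ and $\{a'\}=A_1'\subset A_2'\subset\{1,2,3\}$. After translation, both equations in \eqref{E:both} hold.
\item If $a=3$ and $b\geq4$, then $A_2'=\{1,2\}$ and $\{1,2\}\subset S_1'\subset S_2'=\{1,2,3,b\}$. Again both equations hold.
\item If $a\leq2$ and $b\geq4$, then $A_2'=\{a',3\}$ and $S_1'=\{1,2,b\}$. These sets do not move, so neither equation holds.
\end{itemize}
Hence none of the eight points is an eventual Peterson translate.
\end{proof}

\subsection{Non-normal Nash blow-ups}

Fix $2\leq k\leq a$. Let $\Sigma_k$ be the closure, in the Grassmannian of $k$-dimensional spaces of $a\times a$ matrices, of the set of spaces spanned by matrices of rank one. This is a Grassmann secant variety, whose points are the spaces of border rank $k$ \cite{BL13}. For instance, a commutative algebra of dimension $a$ is smoothable exactly when its multiplication operators form a point of $\Sigma_a$ \cite{BlL16}.

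Put $n=(k+1)a$, and write $V=\C^n=V_0\oplus\cdots\oplus V_k$ as a sum of consecutive blocks $\C^a$. In the variety of flags $F_a\subset F_{2a}\subset\cdots\subset F_{ka}$, let $X_{a,k}$ be the intersection of the Schubert divisors
$$H_j=\{F\mid E_{ja}\cap F_{n-ja}\neq0\},\qquad1\leq j\leq k.$$
The simple reflections $s_a,s_{2a},\ldots,s_{ka}$ commute. So $X_{a,k}$ is the Schubert variety of codimension $k$ with maximal representative $w_0s_as_{2a}\cdots s_{ka}$. Let $F^0\in X_{a,k}$ be the $T$-fixed flag with $F^0_{n-ja}=V_0\oplus\bigoplus_{j\leq i<k}V_i$.

\begin{theorem}\label{T:wild}
Let $X=X_{a,k}$.
\begin{enumerate}
\item A $k$-dimensional space $N\subseteq\Hom(V_k,V_0)$ satisfies $(F^0,N)\in\hX$ if and only if $N\in\Sigma_k$.
\item Some point of $\hX$ has at least $k!$ preimages in the normalization. In particular, $\hX$ is not normal.
\item If $a=k=2$, so that the maximal representative is $645231$, then $\hX$ is not Cohen--Macaulay.
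\end{enumerate}
\end{theorem}

\begin{proof}
(1) Where $E_{ja}\cap F_{n-ja}$ is a line, $H_j$ is smooth with conormal line
$$\xi_j=\Hom\big(V/(E_{ja}+F_{n-ja}),\,E_{ja}\cap F_{n-ja}\big).$$
By (S1), the lines $\xi_j$ span the conormal space of $X$ at a general point. So if $(F^0,N)\in\hX$, then $N$ is a limit of spaces spanned by $k$ matrices of rank one. If also $N\subseteq\Hom(V_k,V_0)$, projecting these spaces to that block shows that $N\in\Sigma_k$.

Conversely, let $x_j\otimes\phi_j$, for $1\leq j\leq k$, be linearly independent $a\times a$ matrices of rank one. Choose matrices $M_j$ with kernel $\C x_j$ and image $\ker\phi_j$. Let $F_{n-ja}(t)$ be spanned by the following vectors, for $x,y\in\C^a$:
\begin{itemize}
\item the vectors $(x,tx,\ldots,tx,t^2M_kx)$;
\item for $j\leq i<k$, the vectors with $y$ in block $i$, with $t(M_{i+1}-M_i)y$ in block $k$, and zero elsewhere.
\end{itemize}
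This is a family of flags with $F(0)=F^0$. Using the vectors of the second kind to clear blocks $j,\ldots,k-1$ of a vector of the first kind leaves $t^2M_jx$ in block $k$. So for $t\neq0$, the space $E_{ja}\cap F_{n-ja}(t)$ is the line spanned by $(x_j,tx_j,\ldots,tx_j,0,\ldots,0)$, with $j$ nonzero blocks. The space $E_{ja}+F_{n-ja}(t)$ is the kernel of the functional
$$\big(0,\ldots,0,\,-t\phi_j(M_{j+1}-M_j),\ldots,-t\phi_j(M_k-M_{k-1}),\,\phi_j\big).$$
Hence $F(t)\in X$, and $\xi_j(F(t))$ tends to $\C\,x_j\otimes\phi_j\subseteq\Hom(V_k,V_0)$ as $t\to0$. For small $t\neq0$ the lines $\xi_j$ are independent, so $X$ is smooth at $F(t)$ with conormal space $\sum_j\xi_j$. Thus $(F^0,\langle x_1\otimes\phi_1,\ldots,x_k\otimes\phi_k\rangle)\in\hX$. Taking closures proves (1).

(2) Let $N_0\subseteq\Hom(V_k,V_0)$ be spanned by the first $k$ diagonal matrix units, and put $z=(F^0,N_0)$. The space $N_0$ contains exactly $k$ lines of rank one matrices. Let $\tilde X\to\hX$ be the closure of the graph of $(\xi_1,\ldots,\xi_k)$, a proper birational morphism. Its fiber over $z$ consists of tuples of such lines, so it is finite. By the construction in (1), this fiber contains all $k!$ orderings of the lines. Over a neighborhood of $z$, the morphism is finite and birational, so the normalization of $\hX$ surjects onto $\tilde X$ there. This proves (2).

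(3) Here $F^0=E$ and $\dim X=10$. For $(F,N)\in\hX$, the sum of the images of the elements of $N$ has dimension at most two, and their common kernel has codimension at most two. Equality holds in both cases on a neighborhood $\Omega$ of $z$. On $\Omega$ we may therefore view $N$ as a space of maps between two vector bundles of rank two. After shrinking $\Omega$, the determinant is a nondegenerate quadratic form on $N$, since this holds at $z$. Its isotropic lines form an \'etale double cover $\Omega'\to\Omega$.

The rational sections $\xi_1$ and $\xi_2$ give the two irreducible components of $\Omega'$. By the proof of (2), these components meet over $z$. At a point in both components, each of the two rank one lines in $N$ is a limit of $\xi_1$ and also a limit of $\xi_2$. So each has image in $E_2\cap F_2$ and kernel containing $E_4+F_4$. By the choice of $\Omega$, this forces $F=E$ and $N\subseteq\Hom(V_2,V_0)$. Hence the two ten-dimensional components meet in dimension at most $\dim\Gr(2,4)=4$. The spectrum of a Cohen--Macaulay local ring is connected in codimension one \cite{Ha62}. So $\Omega'$ is not Cohen--Macaulay, and neither is $\Omega$.
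\end{proof}

\begin{corollary}
The proportion of $w\in S_n$ for which the Nash blow-up of $X_w^B$ is normal or Cohen--Macaulay is at most $(719/720)^{\lfloor n/6\rfloor}$.
\end{corollary}

\begin{proof}
Suppose that six consecutive entries of $w$ have the relative order $645231$. Let $P$ be the parabolic subgroup whose Weyl group permutes these six positions. The preimage in $X_w^B$ of the open cell of $X_w^P$ is the product of that cell with the Schubert variety of $645231$ in $SL_6/B$. The latter is a Zariski locally trivial bundle over $X_{2,2}$ with smooth fiber. By Theorem \ref{T:wild}, the Nash blow-up of $X_w^B$ is neither normal nor Cohen--Macaulay. For a uniformly random $w$, the relative orders in $\lfloor n/6\rfloor$ disjoint blocks of six positions are independent and uniform, which gives the bound.
\end{proof}

Normality can fail even for a divisor, with $P$ maximal and $G$ of rank three.

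\begin{example}
Write a symplectic $\C^6$ as the orthogonal sum of a plane $V'$ and the span of two hyperbolic pairs $e_1,f_1$ and $e_2,f_2$. Let $X$ be the Schubert divisor of isotropic planes meeting $\langle e_1,e_2\rangle^\perp$. Near $\langle e_1,e_2\rangle$, a plane is spanned by two vectors $e_i+x_i+\sum_jm_{ij}f_j$ with $x_i\in V'$. It is isotropic when $m_{12}=y+q$ and $m_{21}=y-q$ for some $y$, where $q=\frac12\langle x_1,x_2\rangle$. So $X$ has the local equation $m_{11}m_{22}-y^2+q^2=0$.

Consider the chart of $\hX$ on which the conormal line has a nonzero $dy$ component. The functions $m_{11}/y$ and $m_{22}/y$ are regular there, so $q/y$ is integral over the coordinate ring. Fix $x^0$ with $q(x^0)=1$. Along the two curves $m_{11}=m_{22}=0$, $x=tx^0$, $y=\pm t^2$, the conormal line tends to $\C\,dy$ as $t\to0$, while $q/y=\pm1$. So $q/y$ is not regular on the chart, and $\hX$ is not normal.
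\end{example}

\end{document}
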